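\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{K\"ahler}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\hM}{\widehat M}

\title{Hermitian symmetric spaces\\ and their Einstein hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the complex hypersurfaces of irreducible Hermitian symmetric spaces of noncompact type whose induced metric is Einstein. This extends the theorem of Smyth and Chern from the complex hyperbolic space to arbitrary rank. Our main results are Theorem \ref{main} and Theorem \ref{homog}. By the first, a space of rank at least two has no Einstein hypersurface unless it is of tube type. In a tube domain there are, up to automorphisms, exactly two that are not totally geodesic, namely the affine hyperplanes $w_1=i$ and $w_2=iw_1$. By the second theorem, the former is always homogeneous, while the latter is homogeneous only in rank two. No completeness or algebraicity is assumed: both follow from the Einstein equation.

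\medskip
\noindent{\it Subj.\ Class}: 53C55, 53C25, 32M15.
\end{abstract}

\section{Introduction}

Since Calabi's work \cite{ca} on holomorphic isometric immersions (\K\ immersions), a central question has been which \K--Einstein manifolds occur as submanifolds of a given homogeneous \K\ manifold. The first answer concerned hypersurfaces. Smyth \cite{sm} and, in local form, Chern \cite{ch} proved that an Einstein hypersurface of a complex space form is either totally geodesic or a piece of the quadric in projective space. Umehara \cite{um} then showed that every Einstein submanifold of the complex hyperbolic space $\C H^N$ is totally geodesic. For $\C P^N$, Loi and Zedda \cite{lz} conjecture that complete Einstein submanifolds are homogeneous; see \cite{cl} for the case of compact surfaces. Compact hypersurfaces of the other Hermitian symmetric spaces of compact type were studied in \cite{ki,sa}.

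Much less is known about noncompact spaces of higher rank. Di Scala and Loi \cite{dl} observed that Umehara's method is not available there, because these spaces have no \K\ immersion into a flat Hilbert space. His conclusion fails as well: Mok \cite{mo1,mo2} found isometric discs and balls that are not totally geodesic. The work closest to ours is the classification of the isometric balls of codimension one in a Lie ball \cite{cm,uwz,xy}; see \cite{dy} for balls of maximal dimension in the other classical domains. In these papers the submanifold is known in advance to be a ball. Here we assume only the Einstein equation, and the ambient space has any rank.

To state the results we need two hypersurfaces. An irreducible Hermitian symmetric space $\Omega$ of noncompact type is \emph{of tube type} if
\[
\Omega\cong\{w\in V\otimes\C:\ \Imm w\in\Lambda\},
\]
where $\Lambda$ is the open cone of squares of a simple Euclidean Jordan algebra $V$. These are the Lie balls and the tubes over the positive definite Hermitian matrices with real, complex, quaternionic or (in size three) octonionic entries.

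\begin{definition}\label{models}
Let $\Omega$ be of tube type and of rank $r\ge2$. Fix a Jordan frame $c_1,\dots,c_r$ of $V$ and let $w_j=\operatorname{tr}(wc_j)$ be the diagonal entries of $w$. We set
\[
M_1=\{w\in\Omega:\ w_1=i\},\qquad M_2=\{w\in\Omega:\ w_2=i\,w_1\}.
\]
\end{definition}

For instance, in the Siegel upper half-space of symmetric matrices $\tau$ the two equations are $\tau_{11}=i$ and $\tau_{22}=i\tau_{11}$. Our first result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be an irreducible Hermitian symmetric space of noncompact type, of dimension $n+1\geq2$. Let $M\subset\Omega$ be a connected complex hypersurface, not necessarily complete. The induced metric is Einstein if and only if, up to an automorphism of $\Omega$, $M$ is an open subset of one of the following:
\begin{enumerate}
\item[(i)] the totally geodesic $\C H^n$ in $\Omega=\C H^{n+1}$;
\item[(ii)] the totally geodesic Lie ball of dimension $n$ in the Lie ball $\Omega$ (a bidisc if $n=2$);
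\item[(iii)] $M_1$, where $\Omega$ is of tube type and of rank at least two;
\item[(iv)] $M_2$, where $\Omega$ is of tube type and of rank at least two.
\end{enumerate}
The hypersurfaces $M_1$ and $M_2$ are complete and have the same Einstein constant as $\Omega$.
\end{theorem}

The second result describes their intrinsic geometry. Homogeneity is always understood with respect to holomorphic isometries.

\begin{theorem}\label{homog}
The hypersurface $M_1$ is homogeneous. If $r=2$, both $M_1$ and $M_2$ are holomorphically isometric to $\C H^n$. If $r\ge3$, no open subset of $M_2$ is locally homogeneous.
\end{theorem}

For $r=2$ we recover the rational and the irrational isometric ball of \cite{mo2,uwz,xy}. In general $M_1$ is a fibre of the classical fibration of $\Omega$ over a one-dimensional boundary component, and $M_2$ is built on Mok's square root curve $\zeta\mapsto(\zeta,i\zeta)$ in the bidisc \cite{mo1}.

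\begin{corollary}\label{cor1}
An irreducible Hermitian symmetric space of noncompact type contains no Einstein hypersurface, not even a germ, exactly when it has rank at least two and is not of tube type. It contains a non-homogeneous one exactly when it is of tube type and has rank at least three.
\end{corollary}

Following \cite{dl}, call two \K\ manifolds \emph{$n$-relatives} if some $n$-dimensional \K\ manifold has a \K\ immersion into each of them. Theorem \ref{main} lists the $n$-dimensional \K--Einstein manifolds that are $n$-relatives of $\Omega$. A complete simply connected real analytic \K\ manifold is determined by any one of its germs, so we also obtain:

\begin{corollary}
Let a bounded homogeneous domain of dimension $n$, with a multiple of its Bergman metric, be an $n$-relative of $\Omega$. Then it is a ball, a Lie ball, a bidisc, or the hypersurface $M_1$ of $\Omega$.
\end{corollary}

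The conjecture of Loi and Zedda for $\C P^N$ is not settled here. We also do not treat higher codimension or reducible ambient spaces.

\section{Proof of the main results}

In rank one Theorem \ref{main} is contained in \cite{um}, so we assume $r\ge2$. We begin with standard facts, for which we refer to \cite{fk,lo,rrs,wo}.

\medskip
\noindent{\bf (A) The bounded realization.}
The space $\Omega$ is the unit ball of a simple Hermitian Jordan triple $Z$. The product $\{x,y,z\}$ is antilinear in $y$, and tripotents satisfy $\{e,e,e\}=2e$. Put
\[
D(x,y)z=\{x,y,z\},\qquad Q(x)y=\tfrac12\{x,y,x\},\qquad B(x,y)=I-D(x,y)+Q(x)Q(y).
\]
Let $K$ be the isotropy group of $0$ in $\Aut^0(\Omega)$. Let $\ip{\cdot}{\cdot}$ be the $K$-invariant Hermitian product for which minimal tripotents have length one; then $D(x,y)^*=D(y,x)$. Let $N(x,y)=1-\ip xy+\cdots$ be the generic norm. We use the metric $g$ with potential $-\log N(x,x)$. It satisfies $g_x(u,v)=\ip{B(x,x)^{-1}u}{v}$ and $\Ric=-pg$, where $p$ is the genus.

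Every $\nu\in Z$ can be written $\nu=\sum s_ie_i$, with $s_1\ge\dots\ge s_r\ge0$ and $e_1,\dots,e_r$ a frame of minimal tripotents. The number of nonzero $s_i$ is the \emph{rank} of $\nu$ and of the covector $\ip\cdot\nu$. The group $K$ is transitive on frames. In the Peirce decomposition $Z=\bigoplus_{0\le i\le j\le r}Z_{ij}$ we have $Z_{00}=0$, and for $1\le i<j$
\[
Z_{ii}=\C e_i,\qquad \dim Z_{ij}=\alpha\ge1,\qquad \dim Z_{0i}=\beta .
\]
Tube type means $\beta=0$. The operator $D(\nu,\nu)$ equals $s_i^2+s_j^2$ on $Z_{ij}$, where $s_0=0$. For $v\in Z_{ij}$ with $1\le i<j$,
\begin{equation}\label{peirce}
\Big\{\sum s_ke_k,\ v,\ \sum b_ke_k\Big\}=(s_ib_j+s_jb_i)\{e_i,v,e_j\},\qquad |\{e_i,v,e_j\}|=|v|.
\end{equation}

\noindent{\bf (B) The compact dual.}
Let $X\supset Z$ be the compact dual, which has Picard number one. Let $G=\Aut^0(X)$, with Lie algebra $\mathfrak g$. The rank of a covector is $G$-invariant. The diagonal action of $\Aut^0(\Omega)$ on $X\times\overline X$ extends to an algebraic action of $G$, and $N$ extends to an invariant section of $\mathcal O(1)\boxtimes\overline{\mathcal O(1)}$.

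There are $r+1$ orbits $O_0,\dots,O_r$. The orbit $O_k$ contains the point $(0,\lim_{t\to\infty}t(e_1+\dots+e_k))$ and has codimension $k+\alpha k(k-1)/2$. The section $N$ vanishes exactly off $O_0$. On $O_1$ the covector $d_xN$ has rank one, because $N(z,te_1)=1-t\ip z{e_1}$. The complement of $O_0\cup O_1$ has codimension at least $3$.

The closed orbit $O_r$ meets $Z\times Z$ in $\{B=0\}$. Put
\[
F_y=\{x\in X:\ (x,y)\in O_r\}.
\]
This is a connected projective manifold of dimension $m=r\beta$, and $x\in F_y$ if and only if $y\in F_x$. For $y,u\in Z$, the map $z\mapsto B(z,y)u$ extends to a vector field in $\mathfrak g$ which vanishes on $F_y$. The tangent spaces at $0$ of the $F_y$ through $0$ are the images of $Z_{01}\oplus\dots\oplus Z_{0r}$ under $K^{\C}$.

\medskip
\noindent{\bf (C) Tube type.}
Here $F_y$ is a single point $\sigma(y)$, and $\sigma$ is an antiholomorphic involution of $X$. In the tube realization $\sigma(w)=\bar w$. A maximal tripotent makes $Z$ a Jordan algebra with determinant $\Delta$. The inversion $z\mapsto z^{-1}$ extends to an automorphism of $X$ exchanging $0$ and $\sigma(0)$. A hypersurface of degree $d$ in $X$ has polynomial equations $h$ and $\tilde h$ in the two resulting charts, related by $h(z)=\Delta(z)^d\,\tilde h(z^{-1})$.

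\medskip
The problem is local, so let $M=\{f=0\}$ be a small connected piece of hypersurface through $0$. For $x,y\in M$ define
\[
df_x=\ip{\cdot}{\nu(x)},\qquad \xi_y(z)=B(z,y)\nu(y).
\]
Thus $\xi_y\in\mathfrak g$ depends antiholomorphically on $y$. Write $\nu=\nu(0)$ and $T=T_0M=\nu^\perp$. For $v\in T$ let $Jv$ be the derivative of $\nu(x)$ at $0$ in the direction $v$. The symmetric form $A(v,u)=\ip u{Jv}$ on $T$ is the Hessian of $f$; up to sign it is the second fundamental form when $|\nu|=1$.

The first step is Calabi's polarization \cite{ca}, applied to the Gauss map as in \cite{hu}.

\begin{lemma}\label{kernel}
The hypersurface $M$ has $\Ric=-(p-a)g$ if and only if $f$ can be chosen so that
\begin{equation}\label{K}
df_x\big(\xi_y(x)\big)=N(x,y)^a\qquad(x,y\in M).
\end{equation}
In that case $|\nu|=1$, $JT\subset T$, and
\begin{equation}\label{gauss}
|Jv|^2=\ip{D(\nu,\nu)v}{v}-a|v|^2\qquad(v\in T).
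\end{equation}
\end{lemma}

\begin{proof}
Up to the squared modulus of a holomorphic function, $\det(g|_M)$ equals $\det(g)\,|df|_g^2$. Moreover $|df|^2_g=df_x(\xi_x(x))$. So the Einstein equation says that $\log|df|_g^2-a\log N$ is pluriharmonic on $M$. Multiplying $f$ by a holomorphic unit makes this function zero, and polarizing gives \eqref{K}. Taking $y=0$ gives $\ip\nu{\nu(x)}=1$, hence $|\nu|=1$ and $Jv\perp\nu$. The terms of bidegree $(1,1)$ give \eqref{gauss}.
\end{proof}

From now on $M$ is Einstein and \eqref{K} holds. Any point of $M$ can be moved to $0$ by an automorphism of $\Omega$, so our statements at $0$ apply at every point. The next proof passes to a Zariski closure, a device we take from \cite{hy}.

\begin{lemma}\label{exponent}
Either $a=0$, or $M$ is as in Theorem \ref{main}(ii).
\end{lemma}

\begin{proof}
Let $\mathcal Y\subset Z\times Z^*$ be the Zariski closure of $\{(x,df_x):x\in M\}$; it is irreducible. For $y\in M$ consider the regular functions $k_y(x,\ell)=\ell(\xi_y(x))$ and $n_y(x,\ell)=N(x,y)$ on $\mathcal Y$. By \eqref{K}, the polynomial identities
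\[
n_y\,\partial_{\bar y}k_y=a\,k_y\,\partial_{\bar y}n_y,\qquad k_0=n_0=1
\]
hold on a Zariski dense subset of $\mathcal Y$, hence on $\mathcal Y$. Integrating in $y$ gives $k_y=n_y^a$ on a neighbourhood of $(0,df_0)$ in $\mathcal Y$. Therefore $dk_y/k_y=a\,dn_y/n_y$ as rational forms on $\mathcal Y$. Taking residues,
\begin{equation}\label{orders}
\operatorname{ord}_Ek_y=a\operatorname{ord}_En_y
\end{equation}
for every prime divisor $E$ of the normalization of $\mathcal Y$.

Suppose $a<0$. By \eqref{orders} each $n_y$ is a unit on $\mathcal Y$, and it has value $1$ at $(0,df_0)$. The units of an irreducible variety form a finitely generated group modulo constants \cite{ro}. So the continuous family $n_y$ takes countably many values, and is therefore constant. This gives $N=1$ on $M\times M$, which is false.

Suppose $a>0$. If $\nu$ had rank one, $v=e_2$ would violate \eqref{gauss}. So the conormal of $M$ has rank at least two everywhere. Let $X'$ be the Zariski closure of $M$ in $X$; it is $X$ or a hypersurface. Choose a nonempty smooth Zariski open set $X^\circ\subset X'\cap Z$ over each point of which $\mathcal Y\to X'$ is a submersion at some smooth point. If $X'$ is a hypersurface, we also require its conormal to have rank at least two on $X^\circ$.

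Fix $x\in X^\circ$. The set $\{y\in X':N(x,y)=0\}$ is nonempty and has codimension at most two in $X$. By (B) it contains a point $y$ with $(x,y)\in O_1$. There $d_xN$ has rank one, so it does not vanish on $T_xX'$. Hence $N(\cdot,y)$ has a simple zero on $X^\circ$. By the implicit function theorem the same holds for all nearby $y\in X'$. The condition on $y$ is constructible, so it holds on a Zariski open subset of $X'$, and thus for some $y\in M$. For this $y$ there is a divisor $E$ with $\operatorname{ord}_En_y=1$, and \eqref{orders} shows that $a$ is an integer. So $a\ge1$.

Now test \eqref{gauss}, using $\sum s_i^2=1$. Vectors in $Z_{12}$ give $a=1$ and $s_1^2+s_2^2=1$. Vectors in $Z_{33}$ and in $Z_{01}$ then show that $r=2$ and $\beta=0$, so $\Omega$ is a Lie ball. The vector $s_2e_1-s_1e_2$ gives $4s_1^2s_2^2\ge1$, so $s_1=s_2$. Therefore $D(\nu,\nu)=I$ and $J=0$. This holds at every point, so $M$ is totally geodesic, and its normal is a multiple of a maximal tripotent. This is case (ii).
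\end{proof}

For the rest of the classification we assume $a=0$. The normalization \eqref{K} then reads $|df|_g=1$, so it is preserved by $\Aut(\Omega)$. It has a simple geometric meaning: \emph{every vector field $\xi_y$ is transversal to $M$, and every difference $\xi_y-\xi_0$ is tangent to $M$.} Let $\mathfrak h\subset\mathfrak g$ be the algebra of fields tangent to $M$. Differentiating $\xi_y$ at $y=0$ we find the affine vector fields
\begin{equation}\label{eta}
\eta_v(z)=Jv-\{\nu,v,z\}\ \in\mathfrak h\qquad(v\in T).
\end{equation}
The idea is to play the transversality of $\xi_y$ against its vanishing on $F_y$.

\begin{lemma}\label{algebraic}
The hypersurface $M$ lies in an irreducible algebraic hypersurface $\hM\subset X$. There is a proper subvariety $W\subset\hM$ such that $F_y\cap\hM\subset W$ for all $y\in M$.
\end{lemma}

\begin{proof}
Suppose that $M$ is Zariski dense in $X$. Let $k$ be the maximal dimension of the subspaces $\mathfrak h(z)\subset T_zX$. It is attained at some $x\in M$, and there $\xi_0(x)\notin T_xM\supset\mathfrak h(x)$. Hence the Zariski open set
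\[
U=\{z\in X:\ \dim(\mathfrak h+\C\xi_0)(z)=k+1\}
\]
is nonempty. Since $\xi_y\in\xi_0+\mathfrak h$, no $\xi_y$ vanishes on $U$. On the other hand, $F_y$ meets $U$ for all $y$ in a nonempty Zariski open set, hence for some $y\in M$. This contradicts $\xi_y|_{F_y}=0$.

So the Zariski closure $\hM$ of $M$ is a hypersurface, and $\mathfrak h$ is tangent to it. Let $W$ consist of the singular points of $\hM$ and the points where $\xi_0$ is tangent to $\hM$. No $\xi_y$ vanishes on $\hM\setminus W$.
\end{proof}

\begin{lemma}\label{tube}
The space $\Omega$ is of tube type.
\end{lemma}

\begin{proof}
Suppose $m>0$. As $\hM$ is ample, Lemma \ref{algebraic} gives $\dim(F_y\cap W)\ge m-1$ for all $y\in M$, hence for all $y\in\hM$. So the variety $\{(x,y)\in O_r:\ x\in W,\ y\in\hM\}$ has dimension at least $n+m-1$. Its fibres over $W$ lie in the $m$-dimensional manifolds $F_x$, and $\dim W\le n-1$. Therefore $W$ has a component $W_0$ of dimension $n-1$ such that $F_x\subset\hM$ for all $x\in W_0$.

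Let $S\subset\hM$ be the union of these $F_x$, and let $z$ be a general point of $S$. The points $x\in W_0$ with $z\in F_x$ form a subvariety of $F_z$ of codimension at most
\[
m-(n-1+m-\dim S)=\dim S-n+1\le1 .
\]
For all of them $T_zF_x\subset T_zS$.

We now fix a nonzero covector $\ell$ at $z$ and compute the codimension in $F_z$ of the set where $T_zF_x\subset\ker\ell$. There are three kinds of non-tube triple.
\begin{itemize}
\item $Z$ is the space of $r\times(r+\beta)$ matrices. Then $T_zF_x$ consists of the matrices with rows in a variable $\beta$-dimensional subspace. The codimension is $\beta\cdot\operatorname{rank}\ell$.
\item $Z=\Lambda^2\C^{2r+1}$. Then $T_zF_x=\lambda\wedge\C^{2r+1}$ with $[\lambda]\in\C P^{2r}$. The condition says that $\lambda$ is in the kernel of the $2$-form $\ell$, so the codimension is at least $2$.
\item $Z$ is the half-spin module $S^+$ of $\operatorname{Spin}(10)$. Then $T_zF_x=\lambda\cdot S^-$, with $[\lambda]$ in the $8$-dimensional quadric. The condition is $\lambda\cdot\ell=0$. Such $\lambda$ form an isotropic subspace, so the codimension is at least $4$.
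\end{itemize}
Only one possibility is left: $S=\hM$, $Z$ is the space of $r\times(r+1)$ matrices, and the conormal of $\hM$ has rank one.

In this case take a general $z$ in $M$, move it to $0$, and let $\nu$ be the matrix unit $E_{11}$. The $F_x$ through $0$ are the closures of the linear spaces $L_u=\{\lambda u^{t}:\lambda\in\C^r\}$, with $[u]\in\C P^r$. Those contained in $\hM$ satisfy $u_1=0$ and form a family of dimension $r-1$. Hence $L_u\subset\hM$ whenever $u_1=0$. It follows that $A$ vanishes on the $r$-dimensional space of matrices in $T$ supported on the first row. By \eqref{gauss}, however, $A$ is nondegenerate on the space of matrices in $T$ supported on the first row and column. That space has dimension $2r-1$, so its isotropic subspaces have dimension at most $r-1$. This is a contradiction.
\end{proof}

Call $y\in M$ \emph{good} if $\sigma(y)\notin\hM$ and the rank of the conormal is constant near $y$. If $\sigma(M)\subset\hM$, then $\sigma(M)\subset W$ by Lemma \ref{algebraic}, which is impossible for dimensional reasons. So the good points form a dense open subset of $M$.

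\begin{lemma}\label{normal}
Let $0$ be a good point. After multiplying $f$ by a constant of modulus one, there is a frame in which $\nu=s_1e_1+s_2e_2$, with $s_1\ge s_2\ge0$, and
\[
Jv=\{\nu,v,b\}\quad(v\in T),\qquad b=s_2e_1+s_1e_2+e_3+\dots+e_r .
\]
\end{lemma}

\begin{proof}
We first show that the fields $\eta_v$ have a common zero. Let $h$ and $\tilde h$ be the equations of $\hM$ as in (C). Since $\sigma(0)\notin\hM$, we may write
\[
\tilde h(u)=1-d\operatorname{tr}(bu)+O(|u|^2)
\]
for some $b\in Z$. Comparing with $\Delta(z-b)=\Delta(z)\,(1-\operatorname{tr}(bz^{-1})+\cdots)$ we get
\[
h(b+z)=\Delta(z)^d+(\text{terms of degree at most }rd-2).
\]
The field $\eta_v$ is affine and tangent to $\hM$, so $\eta_vh$ is a constant multiple of $h$. The terms of degree $rd-1$ in $z$ show that the derivative of $\Delta^d$ in the direction $\eta_v(b)$ is identically zero. The derivative of $\Delta$ in a direction $u$ is $\Delta(z)\operatorname{tr}(uz^{-1})$, so $\eta_v(b)=0$. Thus $Jv=\{\nu,v,b\}$.

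Since $Jv\perp\nu$, we have $\ip{D(\nu,\nu)b}{v}=0$ for all $v\in T$. So $D(\nu,\nu)b$ is a multiple of $\nu$. Let $\rho$ be the rank of $\nu$. Then $b$ is the sum of $t\sum_{i\le\rho}s_i^{-1}e_i$, for some $t\in\C$, and an element of $\ker D(\nu,\nu)$. Choosing the last $r-\rho$ vectors of the frame suitably, we get $b=\sum b_ie_i$ with
\[
b_i=t/s_i\quad(i\le\rho),\qquad b_j\ge0\quad(j>\rho).
\]
By \eqref{peirce} and \eqref{gauss}, $|s_ib_j+s_jb_i|^2=s_i^2+s_j^2$ for all $i<j$. This means
\begin{equation}\label{sb}
b_j=1\quad(j>\rho),\qquad |t|^2\,(s_i^{-2}+s_j^{-2})=1\quad(i<j\le\rho).
\end{equation}

Suppose $\rho\ge3$. Then \eqref{sb} forces $t\ne0$ and $s_1=\dots=s_\rho=\rho^{-1/2}$, and the same holds at all nearby points. When $x\in M$ is moved to $0$ by a transvection, its unit conormal becomes $\tilde\nu=B(x,x)^{1/2}\nu(x)=\nu(x)+O(|x|^2)$. So $\{\tilde\nu,\tilde\nu,\tilde\nu\}=\frac2\rho\tilde\nu$ for all $x$ near $0$. Differentiate this along a real curve tangent to $v=\frac t{|t|}(e_1-e_2)\in T$. The derivative of $\tilde\nu$ is $\delta=Jv=2|t|(e_1-e_2)$, and we obtain
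\[
2\{\delta,\nu,\nu\}+\{\nu,\delta,\nu\}=\tfrac2\rho\,\delta .
\]
The left side equals $\frac6\rho\delta$, a contradiction. Hence $\rho\le2$.

If $\rho=1$, the term $te_1$ can be dropped from $b$, because $\{e_1,v,e_1\}=0$ for $v\in T$. If $\rho=2$, then \eqref{sb} gives $|t|=s_1s_2$. We multiply $e_1$, $e_2$ and $\nu$ by $t/|t|$ to make $t$ positive. In both cases $b$ has the stated form.
\end{proof}

\begin{lemma}\label{unique}
The germ of $M$ at a good point is determined, up to automorphisms of $\Omega$, by the pair $(s_1,s_2)$.
\end{lemma}

\begin{proof}
Let the point be $0$. Since $K$ is transitive on frames, Lemma \ref{normal} reduces us to showing that $\nu$ and $J$ determine the germ. Put $Z^0=\ker D(\nu,\nu)\subset T$. This is also the set of $v$ with $D(\nu,v)=0$, and by \eqref{gauss} it is the kernel of $J$.

The differential at $0$ of the map $y\mapsto\xi_y$ is $v\mapsto\eta_v$, whose kernel is $Z^0$. The rank of the conormal is constant near $0$, so this map has constant rank. Its fibre through $0$ is therefore a manifold of dimension $\dim Z^0$. If $\xi_y=\xi_0$, comparing constant and linear terms gives $\nu(y)=\nu$ and $D(\nu,y)=0$, so $y\in Z^0$. Hence $M$ contains a neighbourhood of $0$ in $Z^0$.

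Let $T'$ be the orthogonal complement of $Z^0$ in $T$. Since $A$ is symmetric, $J$ maps $T'$ bijectively onto itself. By \eqref{eta}, the map
\[
T'\times Z^0\ni(v,z)\longmapsto\exp(\eta_v)\,z
\]
takes a neighbourhood of the origin into $M$. Its differential $(v,z)\mapsto Jv+z$ is onto $T$. So it parametrizes the germ of $M$, and it depends only on $\nu$ and $J$.
\end{proof}

It remains to see which pairs $(s_1,s_2)$ occur.

\begin{example}\label{ex}
In the tube realization write $Y=\Imm w$. The metric has potential $-\log\Delta(Y)$, and its inverse is $4P(Y)$, where $P$ is the quadratic representation of $V$. The matrix $\operatorname{tr}(c_k\,P(Y)c_j)$ is real and symmetric, with diagonal entries $Y_j^2$.

On $M_1$ we get $|dw_1|_g^2=4Y_1^2=4$. For $M_2$ the off-diagonal terms cancel, because the ratio of the two coefficients of $dw_2-i\,dw_1$ is imaginary. On $M_2$ we have $Y_1=\Imm w_1$ and $Y_2=\operatorname{Re}w_1$, so
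\[
|dw_2-i\,dw_1|_g^2=4\,(Y_1^2+Y_2^2)=4|w_1|^2 .
\]
By Lemma \ref{kernel}, both hypersurfaces are Einstein with $a=0$. They are convex and closed in $\Omega$, hence contractible and complete. Their conormals have constant rank, $1$ and $2$ respectively. For $w\in M_j$, the point $\sigma(w)=\bar w$ does not satisfy the equation of $M_j$. So all their points are good.

On $M_1$ we have $(s_1,s_2)=(1,0)$. Consider next the point
\[
w=e^{i\theta}c_1+ie^{i\theta}c_2+i(c_3+\dots+c_r)\in M_2,\qquad 0<\theta\le\pi/4 .
\]
A real translation followed by $P(Y^{-1/2})$ moves it to $i(c_1+\dots+c_r)$. The conormal becomes $\cos\theta\,dw_2-i\sin\theta\,dw_1$. So $(s_1,s_2)=(\cos\theta,\sin\theta)$ at this point.
\end{example}

\medskip
\noindent{\bf Proof of Theorem \ref{main}}

\noindent
The hypersurfaces (i) and (ii) are Einstein, and so are (iii) and (iv) by Example \ref{ex}. Conversely, let $M$ be Einstein and $r\ge2$. By Lemma \ref{exponent} we may assume $a=0$, and then $\Omega$ is of tube type by Lemma \ref{tube}. Choose a good point of $M$. By Lemma \ref{normal} its conormal has rank at most two. By Example \ref{ex}, its pair $(s_1,s_2)$ also occurs at a good point of $M_1$ or of $M_2$. Lemma \ref{unique} shows that the two germs are congruent. Since $M$ is connected, analytic continuation finishes the proof. \hfill$\Box$

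\medskip
\noindent{\bf Proof of Theorem \ref{homog}}

\noindent
The real translations with first diagonal entry zero preserve $M_1$. So do the elements of the triangular group of $\Lambda$ that preserve the function $Y_1$, and these act transitively on $\{Y\in\Lambda:Y_1=1\}$ \cite[Ch.~VI]{fk}. Hence $M_1$ is homogeneous.

If $r=2$, then $\Delta(Y)=Y_1Y_2-|Y'|^2$ in suitable coordinates $(w_1,w_2,w')$. Put $\zeta=w_2$ on $M_1$ and $\zeta=w_1^2/2$ on $M_2$. In both cases the hypersurface becomes $\{\Imm\zeta>|\Imm w'|^2\}$, with potential $-\log(\Imm\zeta-|\Imm w'|^2)$. This is a model of $\C H^n$.

Let $r\ge3$. We exhibit an eigenvalue of the curvature of $M_2$ that varies from point to point. Write $x\odot y=\frac12(x\otimes y+y\otimes x)$, and define a Hermitian operator $\mathcal R$ on $\operatorname{Sym}^2Z$ by
\[
\ip{\mathcal R(x\odot y)}{z\odot u}=\tfrac12\ip{\{x,z,y\}}{u}.
\]
The curvature operator of $\Omega$ on symmetric tensors is $-2\mathcal R$. It is known that $\mathcal R$ has exactly two eigenvalues, $1$ and some $\mu<0$ \cite{cv}.

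Move a point of $M_2$ to $0$ and use the frame of Lemma \ref{normal}. Regard $A$ as a linear form on $\operatorname{Sym}^2T$, and let $\Pi$ be the orthogonal projection of $\operatorname{Sym}^2Z$ onto $\operatorname{Sym}^2T$. By the Gauss equation, the curvature operator of $M_2$ on $\operatorname{Sym}^2T$ is $-(2\Pi\mathcal R+A^*A)$.

Take $0\ne\varepsilon\in Z_{13}$ and put $q=\nu\odot\varepsilon$. Since $D(\nu,\nu)\varepsilon=s_1^2\varepsilon$, for every $z\in Z$ we have
\[
\ip{\mathcal Rq}{\nu\odot z}=\tfrac12s_1^2\ip\varepsilon z=s_1^2\ip q{\nu\odot z}.
\]
Hence $\mathcal Rq=s_1^2q+u$ with $u\in\operatorname{Sym}^2T$. Here $u\ne0$, because $0<s_1^2<1$ is not an eigenvalue of $\mathcal R$. From $(\mathcal R-1)(\mathcal R-\mu)q=0$ we get
\[
\Pi\mathcal Ru=(1+\mu-s_1^2)\,u .
\]
The Peirce reflection $\exp(\pi iD(e_3,e_3))\in K$ fixes $\nu$ and $b$, so it preserves $A$. It sends $\varepsilon$ to $-\varepsilon$, and therefore $u$ to $-u$. Thus $A(u)=0$, and $-2(1+\mu-s_1^2)$ is an eigenvalue of the curvature operator of $M_2$.

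If an open subset of $M_2$ were locally homogeneous, the characteristic polynomial of this operator would be constant there. By real analyticity it would be constant on all of $M_2$. But $s_1=\cos\theta$ takes infinitely many values by Example \ref{ex}. \hfill$\Box$

\begin{remark}
Loi and Mossa \cite{lm} proved that a \K--Ricci soliton induced by a homogeneous bounded domain is Einstein. So Theorem \ref{main} also classifies the hypersurfaces of $\Omega$ that carry such a soliton.
\end{remark}

\begin{remark}
Codimension one is used in an essential way. It makes the Einstein equation \eqref{K} linear in $\xi_y$, and this is what produces the tangent fields $\xi_y-\xi_0$. In higher codimension the left side of \eqref{K} becomes a determinant, and our argument gives no such fields.
\end{remark}

\end{document}
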